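# Non-commutative duplicates as matrix rings: a short proof of Cibils' classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils classified the twisted tensor products of a finite set algebra $k^E$ with $k\times k$ by coloured quivers, and determined the resulting algebras. We give a short self-contained proof over any field. Such a product is a ring of matrices over $k\times k$ with at most one off-diagonal entry in each row. The colouring rules say exactly that these matrices are closed under multiplication, and the quiver presentation can be read off from the matrices. We also derive the homological consequences.

## 1. The theorem

Let $k$ be a field and $E$ a finite set. Algebras are associative and unital. We identify $u\in E$ with its characteristic function in $k^E$.

A *twisted tensor product* of algebras $A$ and $B$ is an algebra structure on $A\otimes B$ such that $p\mapsto p\otimes1$ and $b\mapsto1\otimes b$ are algebra maps and $(p\otimes1)(1\otimes b)=p\otimes b$. We write $pb$ for $p\otimes b$. Giving the structure is the same as giving its *interlacing*, or twisting map, $b\otimes p\mapsto bp$. A *duplicate* of $E$ is a twisted tensor product of $k^E$ and $k[X]/(X^2-X)\cong k\times k$.

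Draw a map $\varphi:E\to E$ as the quiver with arrows $u\to\varphi(u)$. A cycle is *isolated* if it is a whole connected component. Following [1, Definition 3.12], a *colouring* of $\varphi$ is a function $a\in k^E$ that vanishes at the fixed points and satisfies two rules:

- On an isolated 2-cycle $u\rightleftarrows v$, we have $a_u+a_v=-1$.
- On every other component, $a$ takes values in $\{0,-1\}$, and $a_u\ne a_{\varphi(u)}$ whenever $\varphi(u)$ is not a fixed point.

Call an isolated 2-cycle *exceptional* if $a_ua_v\neq0$. Form a quiver $Q(\varphi,a)$ as follows. Delete the exceptional components. Replace each fixed point $\ell$, together with its loop, by two vertices $\ell_0$ and $\ell_{-1}$. Redirect each remaining arrow $u\to\ell$ to $\ell_{a_u}$.

For a finite quiver $Q$ with vertex set $Q_0$ and arrow set $Q_1$, let $R(Q)$ be its radical square zero algebra. It has basis $Q_0\sqcup Q_1$. The vertices are orthogonal idempotents with sum $1$, an arrow $\alpha:x\to y$ satisfies $\alpha=x\alpha y$, and any product of two arrows is zero. (Paths are composed in the opposite order in [1], so opposite quivers appear there.) We allow $Q$ to be empty.

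**Main Theorem.**

**(a)** *The duplicates of $E$ correspond bijectively to the pairs $(\varphi,a)$, where $\varphi:E\to E$ is a map and $a$ is a colouring of $\varphi$. The duplicate attached to $(\varphi,a)$ is determined by*
$$(X+a)\,g=(g\circ\varphi)\,(X+a)\qquad(g\in k^E).\tag{1}$$

**(b)** *This duplicate is isomorphic to $M_2(k)^m\times R(Q(\varphi,a))$, where $m$ is the number of exceptional components.*

**(c)** *Up to isomorphism, the duplicates of $E$ are exactly the algebras $M_2(k)^m\times R(Q)$ such that*

- *at most one arrow leaves each vertex of $Q$, and $Q$ has no oriented cycle of odd length;*
- *$4m+|Q_0|+|Q_1|=2|E|$;*
- *$m=0$ if $k=\mathbb F_2$.*

*The algebra determines $m$ and the isomorphism class of $Q$.*

In the notation of [1], relation (1) reads $Xg=f(g)X+\delta(g)$, with $f(g)=g\circ\varphi$ and $\delta(g)=(f(g)-g)a$. So the bijection in (a) is exactly Cibils' bijection.

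## 2. Previous work and what is new

Part (a) is [1, Theorems 3.14 and 3.15]. Parts (b) and (c) are [1, Theorems 4.2, 4.4 and 4.6] in corrected form. The factors $M_2(k)$ are missing from [1] and were found by López Peña and Navarro [2]. Also, the number $L_1$ in [1, Theorem 4.6] must be read as the number of loops of $\varphi$, which is half the number of sinks of $Q$.

I know of two earlier approaches to the classification.

1. **Twisted derivations.** Cibils encodes a duplicate by an endomorphism $f$ and an $f$-derivation $\delta$, and shows that $\delta$ is inner. He then expands and solves the operator equations $\delta^2=\delta$ and $f=f^2+\delta f+f\delta$. A further computation with generators and relations identifies the algebras. Cortadellas, López Peña and Navarro [3] use this method for an arbitrary two-dimensional factor.

2. **Idempotent operators.** Jara, López Peña, Navarro and Ştefan [4] encode twisting maps with a factor $k^n$ by systems of idempotent operators subject to quadratic identities. Arce, Guccione, Guccione and Valqui [5, §§2–3] reprove Cibils' result by deriving such identities for matrices of structure constants and solving them in the $2\times2$ case.

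**What is new is the proof.** We work with the Peirce components of the algebra, regarded as subspaces of $k\times k$. This simplifies the argument in three ways.

- There are no operator equations to derive or solve. The classification reduces to the single product (3) below.
- Necessity and sufficiency of the colouring rules are the same step, because associativity is inherited from matrix multiplication.
- The same matrices display the quiver presentation and the exceptional factors $M_2(k)$.

Some ingredients have precedents. The lemma below is a subspace form of the operator description in [4, §1]. The embedding into a matrix ring is the regular representation considered by Arce [6], and it is familiar for smash products of group-graded rings [7]. The two types of row in §3.2 appear, in terms of ranks, in [5, §3]. None of these results is assumed here: the proof of the Main Theorem starts from the definitions.

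## 3. Proof of the Main Theorem

### 3.1. Twisted tensor products are matrix rings

Write $e_{uv}$ for the matrix units of the ring $M_E(B)$ of $E\times E$ matrices over $B$.

**Lemma.** *Let $B$ be an algebra. The twisted tensor products $\Lambda$ of $k^E$ and $B$ correspond bijectively to the families $(B_{uv})_{u,v\in E}$ of subspaces of $B$ such that*

- **(i)** *$B=\bigoplus_vB_{uv}$ and $1\in B_{uu}$, for every $u$;*
- **(ii)** *$B_{uv}B_{vw}\subseteq B_{uw}$, for all $u,v,w$.*

*The correspondence is given by $u\Lambda v=uB_{uv}$, and $\Lambda$ is isomorphic to the subalgebra $M=\bigoplus_{u,v}B_{uv}e_{uv}$ of $M_E(B)$.*

*Proof.* Given $\Lambda$, the map $b\mapsto ub$ is a linear bijection $B\to u\Lambda$. Let $B_{uv}$ be the preimage of $u\Lambda v$. Then (i) holds because $u\Lambda=\bigoplus_vu\Lambda v$ and $u\in u\Lambda u$. For $b\in B_{uv}$ we have $ub=ubv$, so
$$(u\otimes b)(v'\otimes c)=\begin{cases}u\otimes bc&\text{if }v'=v,\\0&\text{otherwise}\end{cases}\qquad(b\in B_{uv},\ c\in B,\ v'\in E).\tag{2}$$
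If $v'=v$ and $c\in B_{vw}$, the left side lies in $u\Lambda w$. This gives (ii). Formula (2) also shows that the family determines the multiplication.

Conversely, a family satisfying (i) and (ii) defines a unital subalgebra $M$ of $M_E(B)$. By (i), the map $be_{uv}\mapsto u\otimes b$, which sums each row, is a linear bijection $M\to k^E\otimes B$. It carries matrix multiplication to the product (2), which is therefore associative with unit $1\otimes1$.

Taking $b=1$ in (2) gives $(u\otimes1)(v'\otimes c)=uv'\otimes c$. Summing (2) over $v'$ gives $(u\otimes b)(1\otimes c)=u\otimes bc$. By linearity, these two identities imply the axioms of a twisted tensor product. Its family of subspaces is the given one, since $e_{uu}Me_{vv}=B_{uv}e_{uv}$. ∎

### 3.2. Proof of (a)

Now let $B=k[X]/(X^2-X)$. Since $\dim B=2$, condition (i) allows exactly two types of row $u$.

- $B_{uu}=B$, and the other entries are zero. Put $\varphi(u)=u$ and $a_u=0$.
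- $B_{uu}=k$, and there is exactly one other nonzero entry, $B_{u,\varphi(u)}$. It is a line complementary to $k$, so it equals $k(X+a_u)$ for a unique $a_u\in k$.

Thus the families satisfying (i) correspond bijectively to the pairs $(\varphi,a)$ in which $a$ vanishes at the fixed points of $\varphi$. Put $t_u=X+a_u$. Then
$$t_ut_v=(1+a_u+a_v)X+a_ua_v.\tag{3}$$

Condition (ii) is automatic if $v=u$ or $B_{uv}=0$. So let $v=\varphi(u)\neq u$. The requirement is that $t_uB_{vw}\subseteq B_{uw}$ for all $w$. There are three cases, and (3) solves each of them. In the first, note that $B$ is spanned by $1$ and $t_v=X$.

| Case | Condition (ii) | Equivalently |
|---|---|---|
| $\varphi(v)=v$ | $t_ut_v\in kt_u$ | $a_u\in\{0,-1\}$ |
| $\varphi(v)\notin\{u,v\}$ | $t_ut_v=0$ | $\{a_u,a_v\}=\{0,-1\}$ |
| $\varphi(v)=u$ | $t_ut_v\in k$ | $a_u+a_v=-1$ |

If a 2-cycle is not isolated, some arrow enters it from outside. The second line applies to that arrow, and together with the third line it forces the two colours on the cycle to be $0$ and $-1$. Hence the conditions in the last column hold for all non-loop arrows exactly when $a$ is a colouring. The Lemma now gives the bijection.

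Finally, $t_u\in B_{u,\varphi(u)}$ for both types of row, so $ut_ug=g(\varphi(u))\,ut_u$ for $g\in k^E$. Since $ut_u=u(X+a)$, summing over $u$ gives (1). ∎

### 3.3. Proof of (b)

The matrix ring $M$ is block diagonal, with one block for each component of $\varphi$.

On an exceptional component, $t_ut_v=a_ua_v$ is a nonzero scalar. So $t_u$ is invertible and $kt_v=kt_u^{-1}$. The block therefore has the basis of matrix units
$$e_{uu},\qquad t_ue_{uv},\qquad t_u^{-1}e_{vu},\qquad e_{vv},$$
and is isomorphic to $M_2(k)$.

Consider the remaining blocks. Their diagonal part has a basis of orthogonal idempotents, namely $e_{uu}$ for each non-fixed $u$, and
$$\ell_0=Xe_{\ell\ell},\qquad\ell_{-1}=(1-X)e_{\ell\ell}$$
for each fixed $\ell$. Their off-diagonal part has basis $\alpha_u=t_ue_{u,\varphi(u)}$, with $u$ non-fixed.

Here $t_u=X$ if $a_u=0$, and $t_u=X-1$ if $a_u=-1$. Consecutive non-fixed vertices have different colours, so every product $\alpha_u\alpha_v$ is zero. If $\varphi(u)=\ell$ is fixed, then $\alpha_u\ell_{a_u}=\alpha_u$. This is the multiplication table of $R(Q(\varphi,a))$. ∎

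### 3.4. Proof of (c)

*The conditions are necessary.* At most one arrow leaves each vertex of $Q(\varphi,a)$, and the colours alternate along any oriented cycle. The equation $4m+|Q_0|+|Q_1|=2|E|$ compares dimensions in (b). An exceptional component requires a scalar outside $\{0,-1\}$, which exists exactly when $k\ne\mathbb F_2$.

*They are sufficient.* Let $m$ and $Q$ satisfy the conditions. Each component of $Q$ is either a tree directed towards a unique sink, or an even oriented cycle with trees directed towards it. So each component can be coloured alternately by $0$ and $-1$, with the colour of one vertex prescribed.

The number of sinks is $|Q_0|-|Q_1|$, which is even by the dimension equation. Pair off the sinks, and colour $Q$ so that paired sinks have different colours. Merge each pair into one vertex, give it a loop, and recolour it $0$. Add $m$ exceptional components. The result is a coloured map $(\varphi,a)$ with $Q(\varphi,a)\cong Q$. By (b) and the dimension equation, its underlying set has $|E|$ elements.

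*The invariants are determined.* The radical $J$ of $M_2(k)^m\times R(Q)$ is spanned by the arrows. The quotient $M_2(k)^m\times k^{Q_0}$ determines $m$ and $Q_0$. Since $J^2=0$, the radical is a bimodule over this quotient, and $\dim xJy$ is the number of arrows $x\to y$. ∎

**Remark.** The proof of (a) applies to any two-dimensional algebra $B=k[X]/(X^2-\lambda X+\mu)$. Formula (3) becomes
$$t_ut_v=(\lambda+a_u+a_v)X+a_ua_v-\mu.$$
Put $q(T)=T^2+\lambda T+\mu$. The first line of the table becomes $q(a_u)=0$, the third becomes $a_u+a_v=-\lambda$, and the second becomes both conditions together. This recovers the classification of twisting maps in [3, §2].

## 4. The homological consequences

For completeness we also derive the results of [1, §5] on duplicates, allowing for the exceptional components. The method is that of [8], specialised to our quivers.

Let $\Lambda=M_2(k)^m\times R(Q)$ be as in (c). Let $\kappa$ be the number of components of $Q$, and $\gamma$ the number of its cycles, meaning simple oriented cycles. For $n\ge1$, consider the cycles whose length divides $n$, and define:

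- $r_n$, the number of these cycles;
- $z_n$, the number of them that are isolated;
- $i_n$, the number of arrows entering them from outside.

All three numbers vanish for odd $n$.

**Corollary.** *Over any field,*
$$\dim HH^0(\Lambda)=m+\kappa,\qquad\dim HH^1(\Lambda)=\gamma,$$
$$\dim HH^n(\Lambda)=z_n+z_{n-1}+i_{n-1}\quad(n\ge2),$$
$$\dim HH_0(\Lambda)=m+|Q_0|,\qquad\dim HH_n(\Lambda)=r_n+r_{n+1}\quad(n\ge1).$$
*In characteristic zero, $\dim HC_n(\Lambda)$ equals $m+|Q_0|$ for even $n$ and $r_{n+1}$ for odd $n$.*

*In particular, $HH^*(\Lambda)$ is finite-dimensional if and only if every cycle of $\varphi$ is a loop or an exceptional component. In that case it is concentrated in degree $0$. The same holds for $HH_*(\Lambda)$.*

Write $R=R(Q)=S\oplus J$, where $S$ is spanned by the vertices and $J$ by the arrows. Let $S^e=S\otimes S^{\mathrm{op}}$. We use three standard facts, none of which was needed above.

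1. The three theories are Morita invariant and additive on finite products of algebras [9].
2. Since $S$ is separable, the Hochschild cohomology and homology of $R$ are computed by the normalised relative complexes $\operatorname{Hom}_{S^e}(J^{\otimes_Sn},R)$ and $R\otimes_{S^e}J^{\otimes_Sn}$, with the usual differentials [8, 9].
3. In characteristic zero, the grading $R=S\oplus J$ gives exact sequences
$$0\to\widetilde{HC}_{n-1}(R)\to\widetilde{HH}_n(R)\to\widetilde{HC}_n(R)\to0,$$
where a tilde denotes the quotient by the direct summand coming from $S$. This is Goodwillie's theorem [9, Theorem 4.1.13].

*Proof.* By the first fact we may assume $m=0$. The space $J^{\otimes_Sn}$ has as a basis the paths of length $n$, and each such path is determined by its starting vertex. Since $J^2=0$, only the first and last terms of each differential survive.

Let $\psi$ be the partially defined successor map on $Q_0$, and put $U_n=\{x:\psi^n(x)=x\}$. Thus $U_0=Q_0$. For $n\geq1$, the set $U_n$ is the union of the cycles whose length divides $n$, so it is empty for odd $n$.

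*Cohomology.* The $S$-valued $n$-cochains are the functions on $U_n$. The $J$-valued $(n+1)$-cochains are the functions on $\psi^{-1}(U_n)$, because the path of length $n+1$ from $x$ is parallel to an arrow exactly when $\psi^{n+1}(x)=\psi(x)$. There are no nonzero $J$-valued $0$-cochains, since $Q$ has no loops.

The differential kills $J$-valued cochains and sends $S$-valued cochains to $J$-valued ones. So the complex is the direct sum, over even $n\ge0$, of the maps
$$k^{U_n}\to k^{\psi^{-1}(U_n)},\qquad g\mapsto g\circ\psi-g,$$
from degree $n$ to degree $n+1$. Here $g$ is extended by zero outside $U_n$.

For $n=0$, the kernel has dimension $\kappa$ and the cokernel has dimension $|Q_1|-|Q_0|+\kappa=\gamma$. For $n>0$, the kernel consists of the functions that are constant on each cycle and zero on each non-isolated cycle. It has dimension $z_n$, so the cokernel has dimension $z_n+i_n$.

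*Homology.* The summands of the $n$-chains with coefficients in $S$ and in $J$ have bases $U_n$ and $U_{n+1}$ respectively. The differential kills the second summand. On the first, it sends a closed path to itself plus $(-1)^n$ times its rotation by one step.

So the complex is the direct sum of $kQ_0$ in degree $0$ and, for even $n\ge2$, the maps
$$kU_n\to kU_n,\qquad x\mapsto x+\psi^{n-1}(x),$$
from degree $n$ to degree $n-1$. Each cycle has even length and contributes a one-dimensional kernel, spanned by the alternating sum of its vertices. Thus the kernel and cokernel both have dimension $r_n$.

*Cyclic homology.* We have $\widetilde{HH}_0(R)=0$ and $r_1=0$. The third fact then gives $\dim\widetilde{HC}_n(R)=r_{n+1}$ by induction on $n$. It remains to add $HC_n(S)$, which is $S$ for even $n$ and zero for odd $n$.

Finally, a cycle of $Q$ of length $d$ makes both $r_n$ and $z_n+i_n$ positive for every positive multiple $n$ of $d$. If $Q$ has no cycle, all the Hochschild groups in positive degree vanish. This proves the last assertion. ∎
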